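# The systolic inequality for 2-complexes by edge contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katz, Rudyak and Sabourau proved that a finite piecewise flat 2-complex with non-free fundamental group satisfies $\operatorname{sys}^2\le 12\operatorname{area}$. We give a short, self-contained proof, with constant $16/\sqrt3<9.24$. It is a single induction on a fine triangulation. Along a shortest noncontractible loop, one can either split a vertex or contract a row of edges.

## 1. The theorem and earlier proofs

Let $X$ be a finite connected simplicial 2-complex with a piecewise flat metric. Its *systole* $\operatorname{sys}(X)$ is the least length of a noncontractible loop.

**Theorem.** *If $\pi_1(X)$ is not free, then*
$$\operatorname{sys}(X)^2\le \frac{16}{\sqrt3}\,\operatorname{area}(X).$$

Since $16/\sqrt3<12$, this contains the main theorem of Katz, Rudyak and Sabourau [KRS], under the same hypotheses.

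**Earlier results.** Gromov [G, 6.7.A] obtained the constant $10^4$ by filling techniques. The constant $12$ of [KRS] was improved to $16/\pi$ by Rudyak and Sabourau [RS]. The simplest earlier proofs I know follow two routes, both giving the constant $4$.

1. Katz, Katz, Sabourau, Shnider and Weinberger [KKSSW, Theorem 3.1] pass to the covering space of a Grushko factor and apply the coarea formula there. Their argument is short, but it quotes a splitting result for level curves [KRS, Proposition 7.5], which rests on the structure theory of level sets of the distance function. They also remark, at the end of their §8, that a variant of a longer argument would give $8/\pi$.

2. Nabutovsky [N], following Papasoglu [P], treats all dimensions. He uses smoothed distance functions, Sard's theorem, the coarea inequality, almost minimal separating subpolyhedra, and a comparison of width with systole.

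Avvakumov, Balitskiy, Hubard and Karasev [ABHK] gave an elementary discrete version of the second route. It minimizes over vertex sets with inessential complement, exchanges balls for spheres, and uses a Lusternik–Schnirelmann-type lemma to bring in the fundamental group. Their vertex bound is stronger than the Proposition below and could replace it in §3.

**What is new.** The contribution is the proof. Its key step, Case 2 below, contracts one edge at each level along half of a shortest loop. If the loop has length at least $2k$, this removes $k-1$ vertices and lowers the edge-path systole by at most $2$. To my knowledge, this step and the resulting induction are new.

The induction removes the main tools of both routes. It uses no Grushko decomposition, covering spaces, coarea formula or regularity of level sets. It also uses no estimates on balls, minimal separating sets, or lemma on category or width. The topology needed is the edge-path presentation of $\pi_1$, and the geometry is a count of lattice points in a triangle. The proof does not recover the constant $4$ or the local area bounds of [KKSSW] and [N].

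**Borrowed ideas.** Studying distance levels along a shortest loop goes back to Hebda [H] and Burago–Zalgaller. Splitting off free factors $\mathbb Z$ inductively comes from [KRS], and counting such steps by the first Betti number appears in [KKSSW, §8]. Fine triangulations are used to pass from discrete to metric inequalities in [CHM], and for the filling area problem in [BW].

## 2. Counting vertices

In this section a *complex* is a finite connected graph with finitely many discs attached along closed edge paths of length at most $3$ (possibly constant). Multiple edges are allowed, but every edge has two distinct endpoints. Paths and loops are edge paths, and $|\lambda|$ is the number of edges of $\lambda$.

Write $n(K)$ for the number of vertices of $K$. Write $b(K)$ for its first Betti number, the rank of the abelianization of $\pi_1(K)$. Recall that $\pi_1(K)$ has a presentation whose generators are the edges, and whose relators are the edges of a spanning tree and the boundaries of the discs.

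**Proposition.** *Let $k\ge1$ be an integer. Let $K$ be a complex with non-free fundamental group in which every noncontractible loop has length at least $2k$. Then*
$$n(K)+b(K)\ \ge\ \frac{k(k-1)}2 .$$

*Proof.* We use induction on $k+b(K)$. The case $k=1$ is trivial, so let $k\ge2$.

Since $\pi_1(K)$ is nontrivial, there is a shortest noncontractible loop $\gamma$, with successive vertices $v_0,v_1,v_2,\dots$. Define the *level* of a vertex to be its edge distance from $v_0$. The levels of adjacent vertices differ by at most $1$.

The loop $\gamma$ is simple, and $v_i$ has level $i$ for $0\le i\le k$. Indeed, a repeated vertex, or a path of length less than $i$ from $v_0$ to $v_i$, would decompose $\gamma$ into two shorter loops, one of them noncontractible.

**Case 1 (split): some $v_i$ with $0<i<k$ has no neighbour of level $i$.**

Replace $v_i$ by two vertices. The first receives the edges from $v_i$ to level $i-1$, and the second receives those to level $i+1$. No disc uses edges of both kinds, because any two distinct vertices of a disc are adjacent. So the discs can be attached as before. The result $K'$ is connected, because $\gamma$ becomes a path joining the two new vertices.

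We recover $K$ by identifying these two vertices. Up to homotopy, this amounts to joining them by a new edge, which adds one generator and no relator. Hence
$$\pi_1(K)=\pi_1(K')*\mathbb Z .$$
It follows that $\pi_1(K')$ is not free and that $b(K')=b(K)-1$. A noncontractible loop of $K'$ stays noncontractible in $K$, so it has length at least $2k$. Since $n(K')=n(K)+1$, induction gives
$$n(K)+b(K)=n(K')+b(K')\ge \frac{k(k-1)}2 .$$

**Case 2 (contract): every $v_i$ with $0<i<k$ has a neighbour $w_i$ of level $i$.**

The $k-1$ pairs $\{v_i,w_i\}$ lie on different levels, so they are disjoint. For each $i$, collapse all edges joining $v_i$ to $w_i$ to a single vertex $x_i$. This gives a complex $K'$ with
$$n(K')=n(K)-(k-1).$$

The fundamental group is unchanged. To see this, choose a spanning tree of $K$ containing one edge $v_iw_i$ for each $i$. Loops of length $2$ are contractible, so every collapsed edge is trivial in $\pi_1(K)$. Erasing these generators gives the presentation of $\pi_1(K')$.

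*Claim: every noncontractible loop $\lambda$ in $K'$ has length at least $2k-2$.*

Let $P$ be the arc $x_1\dots x_{k-1}$, the image of the subarc $v_1\dots v_{k-1}$ of $\gamma$. If $\lambda$ avoids $P$, it is a noncontractible loop of $K$, and $|\lambda|\ge2k$.

Otherwise, cut $\lambda$ into pieces at each of its visits to a vertex of $P$. Since $P$ is contractible, the pieces cannot all be homotopic into $P$ with endpoints fixed. So some piece $\alpha$, say from $x_i$ to $x_j$, gives a noncontractible loop when closed up along $P$.

No interior vertex of $\alpha$ lies on $P$, so $\alpha$ is also a path in $K$ from $\{v_i,w_i\}$ to $\{v_j,w_j\}$. Add at most two collapsed edges to make it run from $v_i$ to $v_j$, and return along $\gamma$ in $|i-j|$ steps. This loop is noncontractible in $K$, since its image in $K'$ is. Therefore
$$|\alpha|+|i-j|+2\ \ge\ 2k .$$

We merged only vertices of equal level, so levels are still defined on $K'$ and change by at most $1$ along each edge. The rest of $\lambda$ runs from level $j$ to level $i$, so it has at least $|i-j|$ edges. Thus
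$$|\lambda|\ \ge\ |\alpha|+|i-j|\ \ge\ 2k-2,$$
which proves the claim.

Induction now applies to $K'$ with $k-1$ in place of $k$. Since $b(K')=b(K)$, it gives
$$n(K)+b(K)\ \ge\ (k-1)+\frac{(k-1)(k-2)}2=\frac{k(k-1)}2. \qquad\blacksquare$$

## 3. Proof of the Theorem

Fix $X$ and let $\delta>0$ be small. The constants in $O(\cdot)$ depend only on $X$ and its metric.

Place each triangular face of $X$ in a plane tiled by equilateral triangles of side $\delta$. The tiling cuts the face into convex pieces, each with diameter at most $\delta$ and at most six corners. Only $O(1/\delta)$ pieces touch the boundary of the face, and the others are whole tiles.

Take as vertices the corners of all pieces of all faces, together with $O(1/\delta)$ points dividing the edges of $X$ into segments of length at most $\delta$. In each piece that touches the boundary of its face, add one interior vertex and join it to every vertex on the boundary of that piece. This gives a triangulation $K$ of $X$ whose edges have length at most $\delta$.

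The tiling has one vertex per area $\frac{\sqrt3}{2}\delta^2$, and only $O(1/\delta)$ vertices of $K$ are not vertices of the tilings. Hence
$$n(K)=\frac{2\operatorname{area}(X)}{\sqrt3\,\delta^2}+O(1/\delta).$$

Every noncontractible loop of $K$ has at least $\operatorname{sys}(X)/\delta$ edges. So the Proposition applies with $k=\lfloor \operatorname{sys}(X)/(2\delta)\rfloor$, and gives
$$\frac{2\operatorname{area}(X)}{\sqrt3\,\delta^2}+b(K)\ \ge\ \frac{\operatorname{sys}(X)^2}{8\delta^2}-O(1/\delta).$$
The number $b(K)$ is the first Betti number of $X$, so it does not depend on $\delta$. Multiplying by $8\delta^2$ and letting $\delta\to0$ yields
$$\operatorname{sys}(X)^2\le\frac{16}{\sqrt3}\operatorname{area}(X). \qquad\blacksquare$$

## References

[ABHK] S. Avvakumov, A. Balitskiy, A. Hubard, R. Karasev, *Systolic inequalities for the number of vertices*, arXiv:2106.10429.

[BW] J. Briggs, C. Wells, *A discrete view of Gromov's filling area conjecture*, arXiv:2602.17859.

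[CHM] É. Colin de Verdière, A. Hubard, A. de Mesmay, *Discrete systolic inequalities and decompositions of triangulated surfaces*, arXiv:1408.4036.

[G] M. Gromov, *Filling Riemannian manifolds*, J. Differential Geom. 18 (1983), 1–147.

[H] J. Hebda, *Some lower bounds for the area of surfaces*, Invent. Math. 65 (1982), 485–490.

[KKSSW] K. U. Katz, M. G. Katz, S. Sabourau, S. Shnider, S. Weinberger, *Relative systoles of relative-essential 2-complexes*, Algebr. Geom. Topol. 11 (2011), 197–217.

[KRS] M. G. Katz, Y. B. Rudyak, S. Sabourau, *Systoles of 2-complexes, Reeb graph, and Grushko decomposition*, Int. Math. Res. Not. (2006); arXiv:math/0602009.

[N] A. Nabutovsky, *Linear bounds for constants in Gromov's systolic inequality and related results*, Geom. Topol. 26 (2022); arXiv:1909.12225.

[P] P. Papasoglu, *Uryson width and volume*, Geom. Funct. Anal. 30 (2020), 574–587.

[RS] Y. B. Rudyak, S. Sabourau, *Systolic invariants of groups and 2-complexes via Grushko decomposition*, Ann. Inst. Fourier 58 (2008), 777–800.
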